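\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\spec}{\mathrm{spec}\;\!}
\newcommand{\tube}{\mathcal{L}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\E}{\mathcal{E}}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}

\begin{document}

\title{\textbf{\Large A short proof of the Hardy inequality\\
in twisted waveguides}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Ekholm, Kova\v{r}\'{\i}k and Krej\v{c}i\v{r}\'{\i}k found that the
Dirichlet Laplacian in a twisted tube of non-circular cross-section
satisfies a Hardy inequality at the energy of the transverse ground state.
We obtain this inequality directly from the spectral gap of the
cross-section and the classical Hardy inequality on the line,
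by averaging the projections onto the rotated ground states.
The constant is explicit, and the rate of twisting need only be bounded.
For completeness we also deduce the theorems of the same authors
on the absence of bound states in mildly bent twisted tubes.
\end{abstract}

\section{Introduction}\label{Sec.Intro}

A quantum particle confined to a long channel is commonly described by the
Dirichlet Laplacian in an unbounded tube. If the tube is a straight cylinder
$\Real\times\omega$, the spectrum is $[E_1,\infty)$, where $E_1$ is the
lowest Dirichlet eigenvalue of the cross-section~$\omega$.
\emph{Bending} is attractive: in an untwisted tube, an arbitrarily weak
local bend creates an eigenvalue below~$E_1$ \cite{ES,GJ,DE,ChDFK}.
Ekholm, Kova\v{r}\'{\i}k and Krej\v{c}i\v{r}\'{\i}k~\cite{EKK} showed that
\emph{twisting} is repulsive. They proved a Hardy inequality in twisted
straight tubes and inferred that a twisted tube has no spectrum below~$E_1$
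until the bending exceeds a positive threshold.

The proofs of this Hardy inequality known to us share one plan.
The tube is mapped onto $\Real\times\omega$, an inequality with a compactly
supported weight is established, and this local inequality is then made
global. In~\cite{EKK} the local step rests on an auxiliary eigenvalue problem
in~$\omega$ and on a long estimate of the term which mixes the longitudinal
and angular derivatives. The simplest proof we know is due to
Krej\v{c}i\v{r}\'{\i}k~\cite[Sec.~6]{K08};
see also Krej\v{c}i\v{r}\'{\i}k and Zuazua~\cite[Sec.~3]{KZ}.
There the local inequality is proved by compactness and contradiction in a
bounded piece of the tube. It is then interpolated with two further
estimates, a cut-off version of the classical Hardy inequality and a bound
on the longitudinal derivative involving a small parameter.
The recent lecture notes~\cite[Thms.~8.9 and~8.10]{K26} also proceed from
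local to global, and Exner and Spitzkopf~\cite{ExS} have just adapted the
scheme of~\cite{EKK} to soft waveguides.

In this paper we reach the global inequality in one step. We work in
Cartesian coordinates, where there is no mixed term, and view a function
in the tube as a curve $s\mapsto u(s)$ in the fixed space $L^2(\Real^2)$.
The transverse energy controls the distance from $u(r)$ to the line spanned
by the ground state of the cross-section at~$r$. The longitudinal energy
controls $u(s)-u(r)$. Together they control the distance from the single
vector $u(s)$ to all these lines. Since the lines turn with~$r$, only a
small vector can be close to all of them. The whole argument is
Lemma~\ref{Lem.average} followed by the estimate~\eqref{chain}.
It needs no local inequality, cut-off function, minimiser
or small parameter.

Several ingredients have been used before. The classical Hardy inequality
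is the source of the weight already in~\cite{EKK}, and the splitting along
the transverse ground state appears in~\cite[Lem.~6.1]{K08}.
Estimates along lines parallel to the axis were used for tubes with
diverging twist in~\cite{K15,BK}. A mismatch of transverse ground states
also underlies the Hardy inequality of~\cite{KK} for a planar strip.
Lemma~\ref{Lem.average} is a continuous version of the familiar fact that
the sum of two orthogonal projections is strictly positive when their kernels
meet at a positive angle. Our contribution is the way these facts are
combined in Section~\ref{Sec.Hardy}. The passage to bent tubes is a routine
comparison of forms, as in~\cite{EKK} and~\cite[Sec.~7]{K08},
and we claim no novelty for it.

Section~\ref{Sec.Results} contains the statements. The Hardy inequality is
proved in Section~\ref{Sec.Hardy} and applied to bent tubes in
Section~\ref{Sec.tubes}. The Appendix deals with the meaning of
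``non-circular'' for irregular cross-sections.

Throughout, $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(\Real^2)$,
and functions on~$\omega$ are extended by zero. Points of $\Real\times\omega$
are written as $(s,t)$ with $t=(t_2,t_3)$, and $\nabla':=(\pd_2,\pd_3)$.
We denote by $R_\alpha$ the counterclockwise rotation of~$\Real^2$ by the
angle~$\alpha$, and by $-\Delta_D^U$ the Dirichlet Laplacian
in an open set~$U$.

\section{Main results}\label{Sec.Results}

Let $\omega\subset\Real^2$ be a non-empty bounded open connected set,
with no regularity assumed of its boundary, and put
$a:=\sup_{t\in\omega}|t|$. Let $E_1<E_2$ be the two lowest eigenvalues
of $-\Delta_D^\omega$ and $\gamma:=E_2-E_1$. Let $\J$ be the normalised
eigenfunction for~$E_1$ which is positive in~$\omega$.
The cross-section is called \emph{non-circular} if
\begin{equation}\label{symmetry}
  R_\alpha\,\omega\neq\omega \qquad\mbox{for some angle }\alpha\,.
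\end{equation}
As in \cite{K08,KZ}, sets which differ by a set of zero capacity are
identified in~\eqref{symmetry}. This convention is not stated in~\cite{EKK},
but the Hardy inequality is false in every case which it excludes
(Remark~\ref{Rem.sharp}). It makes no difference if $\omega$ is the interior
of its closure.

\subsection{Twisted bent tubes}

Fix a non-empty bounded open interval~$I$. Let $\kappa_1,\kappa_2$ be
continuous real functions on~$\Real$ vanishing outside~$I$. They determine,
up to congruence, a unit-speed curve~$\Gamma$ with an orthonormal frame
$\{e_1,e_2,e_3\}$ such that
\begin{equation}\label{Frenet}
  \dot\Gamma=e_1\,,\quad
  \dot e_1=\kappa_1e_2\,,\quad
  \dot e_2=-\kappa_1e_1+\kappa_2e_3\,,\quad
  \dot e_3=-\kappa_2e_2\,.
\end{equation}
Given a real $\theta\in C^1(\Real)$ with $\dot\theta$ of compact support, set
\[
  n_2:=e_2\cos\theta-e_3\sin\theta\,,\qquad
  n_3:=e_2\sin\theta+e_3\cos\theta\,.
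\]
The tube is $\Omega:=\tube(\Real\times\omega)$, where
$\tube(s,t):=\Gamma(s)+t_2\,n_2(s)+t_3\,n_3(s)$. We always assume that
\begin{equation}\label{basic}
  a\,\|\kappa_1\|_\infty<1
  \qquad\mbox{and}\qquad \tube\mbox{ is injective on }\Real\times\omega\,.
\end{equation}

\begin{Theorem}\label{Thm.main}
Suppose that $\omega$ satisfies~\eqref{symmetry} and that
$\dot\theta-\kappa_2$ is not identically zero. There is $\eps>0$,
depending only on $\dot\theta-\kappa_2$, $\omega$ and the fixed
interval~$I$, such that
\[
  \|\kappa_1\|_\infty\le\eps
  \quad\Longrightarrow\quad
  \spec(-\Delta_D^\Omega)=[E_1,\infty)\,.
\]
\end{Theorem}

\begin{Theorem}\label{Thm.bis}
Suppose that $\omega$ satisfies~\eqref{symmetry} and that $\dot\theta$ is
not identically zero. There is $\eps>0$, depending only on $\dot\theta$,
$\omega$ and~$I$, such that
\[
  \|\kappa_1\|_\infty+\|\kappa_2\|_\infty\le\eps
  \quad\Longrightarrow\quad
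  \spec(-\Delta_D^\Omega)=[E_1,\infty)\,.
\]
\end{Theorem}

These contain Theorems~1 and~2 of~\cite{EKK}, which assume more
regularity and also require $\|\dot\kappa_1\|_\infty$ to be small.

\subsection{Twisted straight tubes}

Let $\pd_\tau:=t_3\pd_2-t_2\pd_3$. For a real $\sigma\in L^\infty(\Real)$
and $\psi\in H_0^1(\Real\times\omega)$ put
\[
  \E_\sigma[\psi]:=\int_{\Real\times\omega}
  \Big(|\pd_1\psi-\sigma\,\pd_\tau\psi|^2+|\nabla'\psi|^2
  -E_1|\psi|^2\Big)\,ds\,dt\,.
\]
This is the form of $-\Delta_D-E_1$ in a straight tube twisted at the
rate~$\sigma(s)$, written in the rotating coordinates.

To state the constant, we need the overlap of the ground state with its
rotations,
\[
  \Phi(\alpha):=(\J,\J\circ R_\alpha)\in[0,1]\,.
\]
This function is continuous and $2\pi$-periodic.
Given $s_0\in\Real$, let $\Lambda:=(s_0-\frac12,s_0+\frac12)$ and
\begin{equation}\label{delta}
  \vartheta(s):=\int_0^s\sigma\,,\qquad
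  \delta:=1-\left(\int_\Lambda\!\int_\Lambda
  \Phi\big(\vartheta(r')-\vartheta(r)\big)^2\,dr\,dr'\right)^{1/2}.
\end{equation}

\begin{Theorem}\label{Thm.Hardy}
Let $\sigma\in L^\infty(\Real)$ be real and $s_0\in\Real$.
Every $\psi\in H_0^1(\Real\times\omega)$ satisfies
\begin{equation}\label{Hardy}
  \E_\sigma[\psi]\ \ge\ c_h\int_{\Real\times\omega}
  \frac{|\psi(s,t)|^2}{1+(s-s_0)^2}\,ds\,dt\,,
  \qquad
  c_h:=\frac{\delta}{\max\{10,\,2\pi/\gamma\}}\,.
\end{equation}
If $\omega$ satisfies~\eqref{symmetry} and $\sigma$ does not vanish
almost everywhere in~$\Lambda$, then $c_h>0$.
\end{Theorem}

The condition on~$\sigma$ holds if $\sigma$ is continuous and
$\sigma(s_0)\ne0$. Thus Theorem~\ref{Thm.Hardy} contains Theorem~3
of~\cite{EKK}, where $\sigma$ is in addition compactly supported and has
a bounded derivative.

\section{Hardy inequality for twisted straight tubes}\label{Sec.Hardy}

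\subsection{Preliminaries}

We use two standard inequalities. The first follows by expanding in the
eigenfunctions of $-\Delta_D^\omega$:
\begin{equation}\label{gap}
  \|\nabla g\|^2-E_1\|g\|^2\ \ge\ \gamma\,\|g-(\J,g)\J\|^2\,,
  \qquad g\in H_0^1(\omega)\,.
\end{equation}
The second is Hardy's inequality \cite[Thm.~327]{HLP}, applied on both sides
of a point $r\in\Real$. If $v$ is locally absolutely continuous
on~$\Real$, then
\begin{equation}\label{classical}
  \int_\Real\frac{|v(s)-v(r)|^2}{(s-r)^2}\,ds
  \ \le\ 4\int_\Real|\dot v(s)|^2\,ds\,.
\end{equation}

As in the earlier proofs, the hypothesis on~$\omega$ enters through
the following fact.

\begin{Lemma}\label{Lem.radial}
Condition~\eqref{symmetry} holds if and only if $\J$ is not a radial
element of $L^2(\Real^2)$.
\end{Lemma}

The reason is that $\omega=\{\J>0\}$. This settles the matter at once when
$R_\alpha\omega$ and $\omega$ differ by a set of positive measure.
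The general case is in the Appendix.

Put $\J_r:=\J\circ R_{\vartheta(r)}$. This is the ground state of the
rotated cross-section $R_{-\vartheta(r)}\,\omega$. Let
\[
  Q_rf:=f-(\J_r,f)\,\J_r
\]
be the orthogonal projection of $L^2(\Real^2)$ onto the complement of~$\J_r$.
Note that $Q_r$ is defined for all $f\in L^2(\Real^2)$, whatever their
support.

\begin{Lemma}\label{Lem.average}
For every $f\in L^2(\Real^2)$,
\begin{equation}\label{average}
  \delta\,\|f\|^2\ \le\ \int_\Lambda\|Q_rf\|^2\,dr\,.
\end{equation}
If \eqref{symmetry} holds and $\sigma$ does not vanish almost everywhere
in~$\Lambda$, then $\delta>0$.
\end{Lemma}

\begin{proof}
Since $|\Lambda|=1$, the right-hand side of~\eqref{average} equals
$\|f\|^2-(f,Pf)$, where $P$ is the operator with kernel
$\int_\Lambda\J_r(x)\J_r(y)\,dr$. The square of its Hilbert--Schmidt norm is
$\int_\Lambda\int_\Lambda(\J_r,\J_{r'})^2\,dr\,dr'=(1-\delta)^2$.
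Hence $(f,Pf)\le(1-\delta)\|f\|^2$, which is~\eqref{average}.

Suppose that $\delta=0$. By continuity,
$\Phi(\vartheta(r')-\vartheta(r))=1$ for all $r,r'\in\Lambda$, and
$\Phi(\alpha)=1$ means that $\J\circ R_\alpha=\J$. If $\vartheta$ is not
constant in~$\Lambda$, the differences $\vartheta(r')-\vartheta(r)$ fill a
neighbourhood of zero. Then $\J$ is invariant under all small rotations,
hence radial, and \eqref{symmetry} fails by Lemma~\ref{Lem.radial}.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm.Hardy}}

By density, we may take $\psi\in C_0^\infty(\Real\times\omega)$.
Return to Cartesian coordinates by setting
\[
  u(s,x):=\psi\big(s,R_{\vartheta(s)}x\big)\,,\qquad
  (s,x)\in\Real\times\Real^2\,,
\]
and write $u(s):=u(s,\cdot)\in L^2(\Real^2)$. The function $u$ is Lipschitz,
$\|u(s)\|=\|\psi(s,\cdot)\|$, and the chain rule gives
$\pd_su(s,x)=(\pd_1\psi-\sigma\pd_\tau\psi)(s,R_{\vartheta(s)}x)$
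for almost every~$s$. Therefore $\E_\sigma[\psi]=K+T$ with
\[
  K:=\int_\Real\|\pd_su(s)\|^2\,ds\,,\qquad
  T:=\int_\Real\big(\|\nabla'\psi(s,\cdot)\|^2
  -E_1\|\psi(s,\cdot)\|^2\big)\,ds\,.
\]
Apply \eqref{gap} to $\psi(r,\cdot)$ and integrate over~$r$.
Apply \eqref{classical} to $u(\cdot,x)$ and integrate over~$x$. This gives
\begin{equation}\label{two}
  \int_\Real\|Q_ru(r)\|^2\,dr\le\frac{T}{\gamma}\,,
  \qquad
  \int_\Real\frac{\|u(s)-u(r)\|^2}{(s-r)^2}\,ds\le4K
  \quad (r\in\Real)\,.
\end{equation}

Now use \eqref{average} with $f=u(s)$, together with the triangle inequality
\begin{equation}\label{triangle}
  \|Q_ru(s)\|\ \le\ \|Q_ru(r)\|+\|u(s)-u(r)\|\,.
\end{equation}
For $r\in\Lambda$ we have
$(s-r)^2\le(|s-s_0|+\frac12)^2\le\frac54\big(1+(s-s_0)^2\big)$.
Since $\int_\Real(1+s^2)^{-1}ds=\pi$, the bounds~\eqref{two} yield
\begin{equation}\label{chain}
\begin{aligned}
  \delta\int_\Real\frac{\|u(s)\|^2}{1+(s-s_0)^2}\,ds
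  &\ \le\ 2\int_\Lambda\!\int_\Real
  \frac{\|Q_ru(r)\|^2+\|u(s)-u(r)\|^2}{1+(s-s_0)^2}\,ds\,dr \\
  &\ \le\ \frac{2\pi}{\gamma}\,T+10\,K\,.
\end{aligned}
\end{equation}
As $K,T\ge0$, this proves~\eqref{Hardy}.
The positivity of~$c_h$ is part of Lemma~\ref{Lem.average}.
\qed

\begin{Remark}\label{Rem.sharp}
Condition~\eqref{symmetry}, with the convention on capacity, is necessary.
If it fails, then $\pd_\tau\J=0$ by Lemma~\ref{Lem.radial}.
Take $\psi_n(s,t):=\varphi(s/n)\J(t)$, where $\varphi\in C_0^\infty(\Real)$
and $\varphi(0)=1$. Then $\E_\sigma[\psi_n]=n^{-1}\int|\dot\varphi|^2\to0$,
while the integral in~\eqref{Hardy} tends to~$\pi$. So no positive constant
is possible. An example is a disc centred at the origin with one non-central
point removed, although this set is not literally invariant under rotations.
Its form domain is that of the full disc, so
Theorems~\ref{Thm.main} and~\ref{Thm.bis} fail for it too,
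by~\cite{ChDFK}.
\end{Remark}

\begin{Remark}
The local inequalities of \cite[Thm.~4]{EKK} and \cite[Lem.~6.1]{K08}
are not needed above, but they follow in the same way. Let $\Lambda$ be any
bounded interval on which $\vartheta$ is not constant, and replace the
integrals over~$\Lambda$ in \eqref{delta} and~\eqref{average} by averages.
Let $K_\Lambda$ and $T_\Lambda$ be the parts of $K$ and $T$ coming
from~$\Lambda$. For $r,s\in\Lambda$, the Cauchy--Schwarz inequality gives
$\|u(s)-u(r)\|^2\le|\Lambda|K_\Lambda$.
Then \eqref{average} and~\eqref{triangle} imply
\[
  \delta\int_{\Lambda\times\omega}|\psi|^2
  \ \le\ \frac{2}{\gamma}\,T_\Lambda+2\,|\Lambda|^2K_\Lambda\,,
\]
and again $\delta>0$ under~\eqref{symmetry}.
\end{Remark}

\section{Twisted bent tubes}\label{Sec.tubes}

\subsection{The Laplacian}

Put $\sigma:=\dot\theta-\kappa_2$ and
$h(s,t):=1-\kappa_1(s)\,[\,t_2\cos\theta(s)+t_3\sin\theta(s)\,]$.
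By~\eqref{Frenet},
\[
  \pd_1\tube=h\,e_1+\sigma\,(t_3n_2-t_2n_3)\,,\qquad
  \pd_2\tube=n_2\,,\qquad \pd_3\tube=n_3\,.
\]
In view of~\eqref{basic}, $\tube$ is a $C^1$-diffeomorphism of
$\Real\times\omega$ onto~$\Omega$ with volume element $h\,ds\,dt$.
Let $\Psi\in C_0^\infty(\Omega)$ and $\psi:=\Psi\circ\tube$, so that
$\psi\in C_0^1(\Real\times\omega)$. In the orthonormal frame
$\{e_1,n_2,n_3\}$, the components of $\nabla\Psi$ are
$h^{-1}(\pd_1\psi-\sigma\pd_\tau\psi)$, $\pd_2\psi$ and $\pd_3\psi$. Hence
\begin{equation}\label{form}
\begin{aligned}
  q[\Psi]&:=\int_\Omega\big(|\nabla\Psi|^2-E_1|\Psi|^2\big)\\
  &\phantom{:}=\int_{\Real\times\omega}
  \Big(h^{-1}|\pd_1\psi-\sigma\pd_\tau\psi|^2
  +h\,|\nabla'\psi|^2-E_1h\,|\psi|^2\Big)\,ds\,dt\,.
\end{aligned}
\end{equation}

\subsection{Proof of Theorems~\ref{Thm.main} and~\ref{Thm.bis}}

Let $k:=a\|\kappa_1\|_\infty<1$, and let $\chi_I(s)$ be the indicator
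function of~$I$. Both $h$ and $h^{-1}$ are at least $1-k\chi_I$, and
$h\le1+k\chi_I$. So the last integrand in~\eqref{form} is at least
\[
  (1-k\chi_I)\Big(|\pd_1\psi-\sigma\pd_\tau\psi|^2+|\nabla'\psi|^2
  -E_1|\psi|^2\Big)-2kE_1\,\chi_I\,|\psi|^2\,.
\]
By~\eqref{gap}, the large bracket has a non-negative integral over~$\omega$
for each~$s$. Using Theorem~\ref{Thm.Hardy} and writing
$M:=1+\sup_{s\in I}(s-s_0)^2$, we obtain
\[
  q[\Psi]\ \ge\ (1-k)\,\E_\sigma[\psi]-2kE_1\int_{I\times\omega}|\psi|^2
  \ \ge\ \Big(\frac{(1-k)\,c_h}{M}-2kE_1\Big)\int_{I\times\omega}|\psi|^2\,.
\]
Consequently $-\Delta_D^\Omega\ge E_1$ whenever
\begin{equation}\label{threshold}
  \|\kappa_1\|_\infty\ \le\ \frac{c_h}{a\,(c_h+2E_1M)}\,.
\end{equation}

For Theorem~\ref{Thm.main}, choose $s_0$ with $\sigma(s_0)\neq0$.
Then $c_h>0$, and we take for~$\eps$ the right-hand side
of~\eqref{threshold}.

For Theorem~\ref{Thm.bis}, choose $s_0$ with $\dot\theta(s_0)\ne0$, and let
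$c>0$ be the value of $c_h$ for the twist~$\dot\theta$.
Since $\Phi$ is uniformly continuous, \eqref{delta} shows that $c_h$ depends
continuously on $\sigma\in L^\infty(\Real)$. So there is $\eta>0$, depending
only on $\dot\theta$ and~$\omega$, such that $c_h\ge c/2$ for
$\sigma=\dot\theta-\kappa_2$ whenever $\|\kappa_2\|_\infty\le\eta$.
The right-hand side of~\eqref{threshold} increases with~$c_h$, so we may take
$\eps:=\min\{\eta,\ c/[a(c+4E_1M)]\}$.

It remains to see that $[E_1,\infty)$ lies in the spectrum.
For large~$s$, the map $\tube$ is the restriction of a Euclidean isometry.
Let $p\in\Real$, and let $\varphi\in C_0^\infty((1,2))$ be normalised
in $L^2(\Real)$. For large~$n$, the functions $\Psi_n$ defined by
\[
  \Psi_n(\tube(s,t)):=n^{-1/2}\,\varphi(s/n)\,e^{ips}\,\J(t)
\]
are unit vectors in the domain of $-\Delta_D^\Omega$, and
$(-\Delta_D^\Omega-E_1-p^2)\Psi_n$ has norm $O(1/n)$.
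Thus $E_1+p^2\in\spec(-\Delta_D^\Omega)$.
\qed

\section{Conclusions}\label{Sec.end}

The proof of Theorem~\ref{Thm.Hardy} uses only two properties of the
cross-section: its ground state is separated from the rest of the spectrum
by a gap, and this state changes along the tube. Neither the ground state nor
the function~$\sigma$ is differentiated.

For this reason the argument also covers soft waveguides.
Replace $-\Delta_D^\omega$ by a Schr\"odinger operator $-\Delta+W$ with form
domain $H^1(\Real^2)$ whose lowest eigenvalue is simple and isolated, with a
positive non-radial eigenfunction. The analogue of~\eqref{gap} holds.
Once the potential is included in~$T$, the estimates
\eqref{two}--\eqref{chain} apply unchanged to $u\in C_0^\infty(\Real^3)$.
This recovers the Hardy inequality of~\cite[Thm.~2.2]{ExS}.

We have not tried to optimise~$c_h$. Also, our argument is tied to the
energy~$E_1$. It does not give the inequalities of~\cite{BHK} at the higher
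threshold of a periodically twisted tube.

\appendix
\section{The non-symmetry condition}

We prove Lemma~\ref{Lem.radial} for arbitrary~$\omega$. Capacity means
$H^1(\Real^2)$-capacity, and ``q.e.''\ means outside a set of zero capacity.
We use two standard facts \cite[Sec.~3.3]{HP}.
\begin{itemize}
\item[(a)] Every $f\in H^1(\Real^2)$ has a quasi-continuous
representative~$\tilde f$. Two quasi-continuous functions which agree
almost everywhere in an open set agree q.e.\ in that set.
\item[(b)] For an open set~$U$, a function $f\in H^1(\Real^2)$ belongs to
$H_0^1(U)$ if and only if $\tilde f=0$ q.e.\ outside~$U$.
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{Lem.radial}]
The function $\J$ is continuous and positive in~$\omega$, so (a) and~(b)
give $\omega=\{\tilde\J>0\}$ up to a set of zero capacity. If $\J$ is radial,
then $\tilde\J\circ R_\alpha=\tilde\J$ q.e.\ for each~$\alpha$, by~(a).
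Hence $R_\alpha\omega=\omega$ up to a set of zero capacity,
and \eqref{symmetry} fails.

Conversely, if \eqref{symmetry} fails, then
$H_0^1(R_\alpha\omega)=H_0^1(\omega)$ for each~$\alpha$, by~(b).
So $\J\circ R_{-\alpha}$ is a normalised non-negative ground state
of $-\Delta_D^\omega$. It equals $\J$ because $E_1$ is simple.
\end{proof}

\end{document}
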